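\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\n}{\noindent}
\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\NN{\mathbb N}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof that Pisier's random $C^*$-algebras\\
are $1$-subexponential and not exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1^{(m)},X_2^{(m)},\dots$ be independent GUE or Ginibre matrices of size
$m$. Pisier proved that the block diagonal operators $\oplus_m X_j^{(m)}$ almost
surely generate a $1$-subexponential $C^*$-algebra which is not exact. We give a
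short proof that assumes no strong convergence theorem and uses neither
linearization nor concentration of measure. It rests on one observation: up to
order $p\le m$, the moments of the GUE matrices are exactly those of bounded
operators lying within $2p/m$, in norm, of a free semicircular system. This
follows from the Cauchy--Schwarz inequality and a polar decomposition. The proof
gives $K_E(N,1+\vp)\in O(N^4)$ for every finite dimensional subspace $E$.
\end{abstract}

\n Let $E$ be a finite dimensional subspace of a $C^*$-algebra $A$. For a linear
map $f$ on $E$ we write $f_N=Id_{M_N}\otimes f$. Following \cite{P2}, let
$K_E(N,C)$ be the least $K$ for which some linear $f:E\to M_K$ satisfies
\begin{equation}\label{def}
\forall y\in M_N\otimes E\qquad \|f_N(y)\|\le\|y\|\le C\|f_N(y)\|.
\end{equation}
As in \cite{P1}, we call $A$ \emph{$1$-subexponential} if
$N^{-1}\log K_E(N,C)\to0$ for every $E$ and every $C>1$. The algebra $A$ is
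\emph{exact} if and only if there is a constant $C$ such that each $E$ admits one
map $f:E\to M_K$ satisfying \eqref{def} for all $N$ at once (see
\cite[ch.~17]{P3}).

Our aim is the main theorem of \cite{P1}, which is Theorem \ref{main} below. We
keep the plan of that paper: a deterministic criterion, an estimate for a single
polynomial in Gaussian matrices, and a net argument. The difficulty lies in the
second step, for which \cite{P1} has to track the constants through the work of
Haagerup, Schultz and Thorbj{\o}rnsen \cite{HT,HST}. Here that step is proved
from scratch, by means of Lemmas \ref{row} and \ref{model}. The only fact about
random matrices that we quote is Voiculescu's convergence in moments.

\medskip
\n{\bf Notation.} We write $\tau_m=m^{-1}\Tr$ on $M_m$. Given $n\ge1$, let
$\cl F=\oplus_{r\ge0}\cl F_r$, with $\cl F_r=(\C^n)^{\otimes r}$, be the full Fock
space. The operators $\ell_j\xi=e_j\otimes\xi$ satisfy
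$\ell_i^*\ell_j=\delta_{ij}$, and $s_j=\ell_j+\ell_j^*$ $(1\le j\le n)$ is a free
semicircular system. The vacuum state $\tau$ is a faithful trace on the unital
$C^*$-algebra generated by the $s_j$ (see \cite[\S2.6]{VDN}). Since
$\|\sum a_j\otimes\ell_j\|^2=\|\sum a_j^*a_j\|$, we have for all matrices $a_j$
\begin{equation}\label{kh}
\Big\|\sum a_j\otimes s_j\Big\|\le2\Big(\sum\|a_j\|^2\Big)^{1/2}.
\end{equation}

For $d\ge1$, let $P_d$ be the space of polynomials of degree at most $d$ in $n$
non-commuting self-adjoint variables. If $P\in M_k\otimes P_d$ we write
$P(x)=\sum_J a_J\otimes x^J$, where $a_J\in M_k$ and $x^J$ runs over the words of
length at most $d$ in $x_1,\dots,x_n$. The word $s_{j_1}\cdots s_{j_r}$ sends the
vacuum to $e_{j_1}\otimes\cdots\otimes e_{j_r}$ plus shorter tensors, so the $s^J$
are linearly independent. Let $c=c(n,d)\ge1$ be the sum of the norms of the
coordinate functionals on their span. Tensoring with $Id_{M_k}$ does not change
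the norm of a functional, so
\begin{equation}\label{coef}
\forall k\ \ \forall P\in M_k\otimes P_d\qquad \sum\nolimits_J\|a_J\|\le c\,\|P(s)\|.
\end{equation}

The first lemma expresses the well known exactness of the semicircular
$C^*$-algebra. We include its proof for completeness.

\begin{lem}\label{cut}
Given $n,d$ and $C>1$, there is a finite rank projection $\pi$ on $\cl F$ such
that $\|P(s)\|\le C\|(1\otimes\pi)P(s)(1\otimes\pi)\|$ for all $k$ and all
$P\in M_k\otimes P_d$.
\end{lem}

\begin{proof}
Choose an integer $R\ge1$ with $1+2d/R\le C^2$. For $t\in\Z$, let $\sigma_t$
(resp.\ $\pi_t$) be the projection onto the sum of the $\C^k\otimes\cl F_r$ with
$t+d\le r<t+d+R$ (resp.\ $t\le r<t+2d+R$). Put $T=P(s)$ and $M=\|\pi_0T\pi_0\|$.
Then $T\sigma_t=\pi_tT\sigma_t$. If $t\le0$ we have $\sigma_t\le\pi_t\le\pi_0$,
so $\|T\sigma_t\|\le M$. If $t>0$, then $T\sigma_t$ is $T\sigma_0$ tensored with
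the identity on the last $t$ factors, because $T$ acts only on the first $d$
factors of a tensor. So again $\|T\sigma_t\|\le M$. Since $\sum\sigma_t=R$ and
$\sum\pi_t=R+2d$, we find for unit vectors $\xi,\eta$
$$R\,|\langle T\xi,\eta\rangle|\le M\sum\nolimits_t\|\sigma_t\xi\|\,\|\pi_t\eta\|
\le M\sqrt{R(R+2d)}\le RCM.$$
We take for $\pi$ the projection onto $\oplus_{r<2d+R}\cl F_r$.
\end{proof}

The next statement is a variant of the criterion in \cite{P1}. Subexponentiality
is obtained as it is there. For non-exactness we replace the ultraproducts and
maximal tensor products of \cite{P1} by the trace argument of Junge and Pisier
\cite{JP} (see also \cite{P2}). Truncating the generators spares us any estimate
of their norms.

\begin{thm}\label{crit}
Let $x_j(m)\in M_m$ $(j,m\ge1)$ be self-adjoint. Assume that for all $n$ and $d$:
\begin{itemize}
\item[\rm(i)] $\tau_m(Q(x(m)))\to\tau(Q(s))$ for every $Q\in P_d$;
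\item[\rm(ii)] for every $C>1$ there is $\kappa$ such that
$\|P(x(m))\|\le C\|P(s)\|$ whenever $N\ge1$, $P\in M_N\otimes P_d$ and
$m\ge\kappa N^2$.
\end{itemize}
Let $\alpha\subset\NN$ be infinite. Then the operators
$u_j=\oplus_{m\in\alpha}x_j(m)$ $(j\ge1)$ are bounded. The $C^*$-algebra $A$ that
they generate, with or without the unit, is not exact, and
$K_E(N,C)\in O(N^4)$ for all finite dimensional $E\subset A$ and all $C>1$.
\end{thm}

\begin{proof}
By (ii), for each $j$ we have $\|x_j(m)\|\le3$ for large $m$, so $u_j$ is bounded.
If $P\in M_N\otimes P_d$, then (i) gives
$(\tau_N\otimes\tau)((P(s)^*P(s))^q)\le\|P(u)\|^{2q}$ for all $q$. As $\tau$ is
faithful, letting $q\to\infty$ yields
\begin{equation}\label{low}
\|P(s)\|\le\|P(u)\|.
\end{equation}

Consider first $E_d=\{Q(u)\mid Q\in P_d\}$. Fix $C>1$, take $\pi$ from Lemma
\ref{cut} and $\kappa$ from (ii), and set
$$f(Q(u))=\pi Q(s)\pi\ \oplus\bigoplus_{m\in\alpha,\ m<\kappa N^2}Q(x(m)).$$
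By \eqref{low}, $f$ is well defined and $\|f_N\|\le1$. Each omitted block satisfies
$$\|P(x(m))\|\le C\|P(s)\|\le C^2\|f_N(P(u))\|\qquad(P\in M_N\otimes P_d).$$
Thus \eqref{def} holds with constant $C^2$ and $K\le{\rm rk}\,\pi+\kappa^2N^4$.

Now let $E$ be arbitrary, with a basis $(y_i)$ and dual basis $(\phi_i)$, and let
$0<\vp<1$. For $n,d$ large enough there are $z_i\in E_d$ with
$\sum\|\phi_i\|\|y_i-z_i\|\le\vp$. The linear map $w:y_i\mapsto z_i$ satisfies
$\|w_N(y)-y\|\le\vp\|y\|$ for all $N$. Hence $(1+\vp)^{-1}fw$ satisfies
\eqref{def} with the constant $C^2(1+\vp)/(1-\vp)$, which is as close to $1$ as we
wish. This proves the bound on $K_E$.

Suppose that $A$ is exact, with constant $C$. Let $v_j=\psi(u_j)\in A$, where
$\psi(t)=\max(-3,\min(t,3))$. Then $\|v_j\|\le3$, and the $m$-th block of $v_j$ is
$x_j(m)$ for all large $m\in\alpha$. Fix $n$, let
$f:{\rm span}[v_1,\dots,v_n]\to M_K$ satisfy \eqref{def} for all $N$, and put
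$a_j=f(v_j)$, so that $\|a_j\|\le3$. The unit vector
$\xi=m^{-1/2}\sum e_i\otimes e_i$ satisfies
$\langle(\bar y\otimes y)\xi,\xi\rangle=\tau_m(y^*y)$ for $y\in M_m$, the bar
denoting entrywise conjugation. Therefore, for large $m\in\alpha$,
$$\sum_1^n\tau_m(x_j(m)^2)\le\Big\|\sum_1^n\overline{x_j(m)}\otimes v_j\Big\|
\le C\Big\|\sum_1^n\overline{x_j(m)}\otimes a_j\Big\|
=C\Big\|\sum_1^n\bar a_j\otimes x_j(m)\Big\|.$$
Let $m\to\infty$. By (i), (ii) and \eqref{kh} we get
$n\le C\|\sum_1^n\bar a_j\otimes s_j\|\le6C\sqrt n$, which is false for
$n>36C^2$.
\end{proof}

\begin{rem}\label{gue}
Let $(h_\beta)_{\beta\le m^2}$ be an orthonormal basis of $M_m$, for the inner
product $\Tr(y^*x)$, consisting of Hermitian matrices. Independent GUE matrices
can be written as
$$X_j^{(m)}=m^{-1/2}\sum\nolimits_\beta g_{j\beta}\,h_\beta,$$
where the $g_{j\beta}$ are independent real standard Gaussian variables. We assume
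nothing about the joint law for different values of $m$. Voiculescu's theorem, in
its almost sure form \cite[Theorem 5.4.2]{AGZ}, says that $x_j(m)=X_j^{(m)}$
satisfies (i) with probability $1$.

Let $Y_j^{(m)}$ be independent Ginibre matrices, whose entries are i.i.d.\ centered
complex Gaussian variables of variance $1/m$. Then
$X_{2j-1}^{(m)}=\sqrt2\,\Re Y_j^{(m)}$ and $X_{2j}^{(m)}=\sqrt2\,\Im Y_j^{(m)}$ are
independent GUE matrices, and the block sums of the two families generate the
same $C^*$-algebra. So only the GUE needs to be treated.
\end{rem}

It remains to verify (ii). Fix $n$ and $m$, and write $X_j=X_j^{(m)}$ for
$1\le j\le n$. Let $G$ be the space of complex polynomials in the $g_{j\beta}$,
with the inner product of $L_2$. It is the orthogonal sum of the finite
dimensional spaces $G_r$ spanned by the products of Hermite polynomials of total
degree $r$. Recall the usual Hermite identities. The partial derivative
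$\partial_{j\beta}$ maps $G_r$ to $G_{r-1}$ (with $G_{-1}=0$). Its adjoint
$\partial_{j\beta}^*=g_{j\beta}-\partial_{j\beta}$ maps $G_r$ to $G_{r+1}$. With a
single index $\lambda=(j,\beta)$, we have
\begin{equation}\label{ccr}
\partial_\lambda\partial_{\lambda'}^*=\delta_{\lambda\lambda'}
+\partial_{\lambda'}^*\partial_\lambda,\qquad\quad
\sum\nolimits_\lambda\|\partial_\lambda\eta\|^2=r\|\eta\|^2\quad(\eta\in G_r).
\end{equation}
For $1\le a,b\le m$ put $D_{jab}=\sum_\beta\overline{h_\beta(a,b)}\,\partial_{j\beta}$.
This change of basis is unitary, so the $D_{jab}$ also satisfy \eqref{ccr}. Since
the $h_\beta$ are Hermitian, $\sqrt m\,X_j(a,b)=D_{jab}^*+D_{jba}$.

Let $X_j$ act by multiplication on the space of random vectors
$\C^m\otimes G=\oplus_r H_r$, where $H_r=\C^m\otimes G_r$. The constant vectors form
$H_0=\C^m$. We have just seen that
$$X_j=L_j+L_j^*,\qquad\text{where}\quad
L_j=m^{-1/2}\sum\nolimits_{a,b}e_{ab}\otimes D_{jab}^*\quad
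\text{maps $H_r$ to $H_{r+1}$.}$$

We will show that for $r$ small compared with $m$, the $L_j$ are nearly isometries
with orthogonal ranges on $H_r$. This has close precedents. Such relations are
familiar in the physics of large matrix oscillators (see \cite{HS}). Shlyakhtenko
\cite[\S4.3]{Sh} proves them asymptotically in norm for matrices of $q$-creation
operators with $|q|<1$, and deduces strong convergence in that setting. Gaussian
entries correspond to $q=1$, where the operators are unbounded. Closest to us is
the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They
bound the norm of a Gaussian series $\sum g_iA_i$ by the same splitting, the
commutation relations and a restriction to low degrees. The next lemma is an
estimate of their kind.

\begin{lem}\label{row}
Define $\rho_r:\C^n\otimes H_r\to H_{r+1}$ by $\rho_r(e_j\otimes\xi)=L_j\xi$. Then
$\|\rho_r^*\rho_r-1\|\le r/m$.
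\end{lem}

\begin{proof}
Let $\mu,\nu$ run over the pairs $(j,b)$, and write $D_{a\mu}=D_{jab}$. A vector
$\xi\in\C^n\otimes H_r$ is a family of elements $\xi_\mu\in G_r$. By the first
identity in \eqref{ccr},
$$\|\rho_r\xi\|^2=\frac1m\sum_{a=1}^m\Big\|\sum_\mu D_{a\mu}^*\xi_\mu\Big\|^2
=\|\xi\|^2+\frac1m\sum_{a,\mu,\nu}\langle D_{a\nu}\xi_\mu,D_{a\mu}\xi_\nu\rangle.$$
By Cauchy--Schwarz, the modulus of the last sum is at most
$\sum_{a,\mu,\nu}\|D_{a\nu}\xi_\mu\|^2$. By the second identity in \eqref{ccr},
this equals $r\|\xi\|^2$.
\end{proof}

What we add is to correct the $L_j$, one degree at a time, into a multiple of the
free creation operators. This handles all polynomials, with all coefficients, at
once. The tools are classical. Polar decomposition was used in this way for the
$q$-commutation relations in \cite{DN,JSW}, and \eqref{wold} below is the Wold
decomposition of a row isometry (see \cite{Po}).

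\begin{lem}\label{model}
Let $1\le p\le m$ be an integer. There are a Hilbert space $W$, an isometric
inclusion $H_0\oplus\cdots\oplus H_p\subset\cl F\otimes W$, and self-adjoint
operators $Z_1,\dots,Z_n$ on $\cl F\otimes W$ such that
$$\|Z_j-s_j\otimes1\|\le2p/m\qquad\text{and}\qquad
Q(Z)\xi=Q(X)\xi\quad(Q\in P_p,\ \xi\in H_0).$$
\end{lem}

\begin{proof}
Let $r<p$. By Lemma \ref{row}, $|\rho_r|=(\rho_r^*\rho_r)^{1/2}$ is invertible, so
$V_r=\rho_r|\rho_r|^{-1}$ is an isometry. Since $|\sqrt t-1|\le|t-1|$ for $t\ge0$,
\begin{equation}\label{polar}
\|\rho_r-V_r\|=\|\,|\rho_r|-1\|\le p/m.
\end{equation}
Use $V_r$ to identify $\C^n\otimes H_r$ with a subspace of $H_{r+1}$, and call its
orthogonal complement $W_{r+1}$. Thus $H_{r+1}=(\C^n\otimes H_r)\oplus W_{r+1}$.
With $W_0=H_0$, induction gives
\begin{equation}\label{wold}
H_r=\bigoplus_{i=0}^r\cl F_{r-i}\otimes W_i\qquad(0\le r\le p).
\end{equation}
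Let $W=W_0\oplus\cdots\oplus W_p$, and grade $\cl F\otimes W$ by giving
$\cl F_t\otimes W_i$ the degree $t+i$. By \eqref{wold}, its components of degree
$0,\dots,p$ are $H_0,\dots,H_p$. By construction,
$V_r(e_j\otimes\xi)=(\ell_j\otimes1)\xi$ for $\xi\in H_r$ and $r<p$.

Define $\Lambda_j$ to be $L_j$ in degrees $<p$ and $\ell_j\otimes1$ in degrees
$\ge p$, and put $Z_j=\Lambda_j+\Lambda_j^*$. The operator
$\Lambda_j-\ell_j\otimes1$ raises the degree by exactly one, so its norm is the
supremum of its norms on the components. By \eqref{polar} this is at most $p/m$,
which proves the first assertion. For $r<p$, the grading also shows that
$\Lambda_j^*$ restricted to $H_{r+1}$ is the adjoint of $L_j:H_r\to H_{r+1}$, and
that $\Lambda_j^*$ vanishes on $H_0$. Hence $Z_j=X_j$ on
$H_0\oplus\cdots\oplus H_{p-1}$. When a word of length at most $p$ is applied to
$\xi\in H_0$, each letter acts on a vector of this subspace. This proves the
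second assertion.
\end{proof}

The following bound takes the place of the Haagerup--Schultz--Thorbj{\o}rnsen
estimate and of the concentration lemmas in \cite{P1}.

\begin{thm}\label{mom}
Let $\gamma=c\,d^24^d$, with $c$ as in \eqref{coef}. For all $k$, all
$P\in M_k\otimes P_d$ and all integers $1\le q\le m/(2d)$,
$$\E\|P(X^{(m)})\|^{2q}\le km\,(1+\gamma q/m)^{2q}\,\|P(s)\|^{2q}.$$
\end{thm}

\begin{proof}
Apply Lemma \ref{model} with $p=2dq$. The entries of the matrix polynomial
$S=(P^*P)^q$ lie in $P_p$. Letting $\xi$ run over an orthonormal basis of
$\C^k\otimes H_0$, we get
$$\E\|P(X)\|^{2q}\le\E\Tr S(X)=\sum\nolimits_\xi\langle S(X)\xi,\xi\rangle_{L_2}
=\sum\nolimits_\xi\langle S(Z)\xi,\xi\rangle\le km\|P(Z)\|^{2q}.$$
Since $\|s_j\|\le2$ and $\|Z_j\|\le4$, changing one letter at a time gives
$$\|Z^J-s^J\otimes1\|\le d\,4^{d-1}\cdot2p/m=d^24^dq/m$$
for words of length at most $d$. By \eqref{coef},
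$\|P(Z)\|\le(1+\gamma q/m)\|P(s)\|$.
\end{proof}

Since $q$ may be proportional to $m$, Markov's inequality is already strong enough
for the net argument of \cite{P1}.

\begin{lem}\label{net}
With probability $1$, the matrices $x_j(m)=X_j^{(m)}$ satisfy {\rm(ii)} for all
$n$ and $d$.
\end{lem}

\begin{proof}
Fix $n,d$ and a rational $0<\vp<1$. Define $\theta>0$ by
$(3/\vp)^{2\theta^2\dim P_d}=(1+\vp)^{\vp/\gamma}$, and put
$$k=\lfloor\theta\sqrt m\rfloor,\qquad q=\lfloor\vp m/\gamma\rfloor.$$
For large $m$ we have $k\ge1$ and $1\le q\le m/(2d)$. Give $M_k\otimes P_d$ the norm
$\|P(s)\|$. Its real dimension is $2k^2\dim P_d$. By the usual comparison of
volumes, its unit ball contains an $\vp$-net $\cl N$ with
$$|\cl N|\le(3/\vp)^{2k^2\dim P_d}\le(1+\vp)^{\vp m/\gamma}.$$
By Theorem \ref{mom} and Markov's inequality, the probability that
$\|P(X^{(m)})\|>(1+\vp)^2$ for some $P\in\cl N$ is at most
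$$|\cl N|\,km\,(1+\vp)^{-2q}\le4\theta\,m^{3/2}(1+\vp)^{-\vp m/\gamma}.$$
This is summable in $m$. So almost surely there is $m_0$ such that for $m\ge m_0$
this event does not occur. The norm $M$ of the linear map $P\mapsto P(X^{(m)})$ on
$M_k\otimes P_d$ then satisfies $M\le(1+\vp)^2+\vp M$. Since $M_N$ is a corner of
$M_k$ for $N\le k$, we obtain the inequality in (ii) with $C=(1+\vp)^2/(1-\vp)$ and
$\kappa=\max(m_0,\theta^{-2})$. There are only countably many triples $(n,d,\vp)$,
and $C\to1$ as $\vp\to0$.
\end{proof}

\begin{thm}[Pisier \cite{P1}]\label{main}
For almost every $\omega$, the following holds for all infinite $\alpha\subset\NN$.
The $C^*$-algebra generated, with or without the unit, by
$$u_j(\omega)=\oplus_{m\in\alpha}X_j^{(m)}(\omega)\qquad(j=1,2,\dots)$$
is $1$-subexponential and is not exact. More precisely,
$K_E(N,1+\vp)\in O(N^4)$ for each of its finite dimensional subspaces $E$ and each
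$\vp>0$. The same is true for the Ginibre matrices $Y_j^{(m)}$.
\end{thm}

\begin{proof}
By Remark \ref{gue} and Lemma \ref{net}, conditions (i) and (ii) hold on a set of
probability $1$ that does not depend on $\alpha$. On this set Theorem \ref{crit}
applies. The Ginibre case follows by Remark \ref{gue}.
\end{proof}

\begin{rem}
In \cite{P1} the exponent in the bound for $K_E$ depends on $E$. Later work gave
estimates for Gaussian polynomials with much larger coefficients, by
interpolation and linearization \cite{BBH}, by asymptotic expansion \cite{Pa}, and
by the polynomial method \cite{CGH}. In particular, Chen, Garza-Vargas and van
Handel \cite{CGH} reach coefficients of size $k=e^{o(m)}$, and their tail bound
would also yield Lemma \ref{net} and the exponent $4$. Their proof combines the
genus expansion, inequalities of Bernstein--Markov type for polynomials, and an
analysis of the terms of the expansion in $1/m$. Theorem \ref{mom}, with
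$\log(km)\ll q\ll m$, gives $\E\|P(X^{(m)})\|\le(1+o(1))\|P(s)\|$ in the same
range without these tools. Our contribution is thus the simpler proof, and
specifically Lemma \ref{model}.
\end{rem}

\end{document}
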